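# Dynamic parameter estimation below the noise level from a finite chaotic time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of the parameters of an autonomous chaotic flow from $T$ samples of a scalar function of its variables, each in error by at most $\varepsilon$. The errors may be systematic or adversarial. For a uniformly hyperbolic flow whose parameters independently affect the periods of its periodic orbits, we prove that all parameters can be found to accuracy $\varepsilon T^{-1/2}$, and one combination to accuracy $\varepsilon T^{-1}$. For uncorrelated errors these rates improve to $\varepsilon T^{-1}$ and $\varepsilon T^{-3/2}$. All four rates are optimal. A single algorithm attains them by using the time series repeatedly and letting the clock of the trial system run freely. We show that the accuracy saturates at order $\varepsilon$ when the periods do not depend on the parameters. Finally, we apply the method to reject a trial model whose defect is much smaller than the noise.

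## I. INTRODUCTION

A measured time series is finite and never exact. Some of its errors, such as those due to rounding or a miscalibrated sensor, need not average out. We ask how accurately such a series determines the parameters of a chaotic system.

Maybhate and Amritkar [1] combined synchronization with adaptive control to estimate parameters from a scalar function of the state (see also Ref. [2]). Their method is conditional on the signs of conditional Lyapunov exponents, which they checked numerically. They found that repeated use of a finite series improves the estimate until it saturates, and attributed this to a limit set by the Kolmogorov entropy. They also proposed exact synchronization as a test of a trial model.

Feedback methods have since been developed much further, with rigorous results for the Lorenz system and for general observers [3–6]. Those guarantees do not give a vanishing error under persistent, arbitrary measurement errors. For random noise, maximum likelihood is consistent for hyperbolic maps [7], and small bounded noise can be filtered from their orbits [8]. Shadowing, on the other hand, is a known obstacle to parameter estimation in such maps [9]. The work closest to ours is that of Horbelt and Timmer [10]. They found numerically, for examples including the Lorenz flow, that the error under random noise can fall faster than $T^{-1/2}$, and they derived this in special cases. We know of no earlier proof of the rates below for a chaotic flow.

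In the first part of this paper we study the mechanism. A trial system with slightly wrong parameters can follow the true orbit indefinitely, but only if its clock is adjusted. The accumulated lag of this clock is a drift plus a random walk, whereas bounded measurement errors can hide only a bounded lag. The time change is classical [11], and its linearization is the phase response of Tönjes and Kori [12]. The gain from a growing regressor is familiar from frequency estimation [13] and cointegration [14].

In the second part we obtain the following orders of accuracy, with matching lower bounds and an algorithm that attains them.

| Errors bounded by $\varepsilon$ | All parameters | Combination that sets the drift |
|---|---|---|
| Arbitrary | $\varepsilon T^{-1/2}$ | $\varepsilon T^{-1}$ |
| Uncorrelated, with zero mean | $\varepsilon T^{-1}$ | $\varepsilon T^{-3/2}$ |

The noise level and the error of the initial guess must be small, but need not decrease with $T$. The rates are proved for uniformly hyperbolic flows. For other attractors we obtain a weaker convergence result. In the third part we use the method to test trial models.

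Section II sets up the problem and analyzes the clock lag. Section III gives the limit on accuracy, the algorithm and examples. Section IV treats model perturbations, and Sec. V is a summary.

## II. PARAMETER ESTIMATION AND THE CLOCK LAG

### A. The setting

Consider the system
$$\dot x=f(x,\alpha),\qquad x\in\mathbb R^n,\quad \alpha\in\mathbb R^m,\tag{1}$$
with flow $\phi^t=\phi^t_\alpha$. Take the sampling interval as the unit of time and write $x_k=\phi^k(x_0)$. The given series is
$$y_k=s(x_k)+\xi_k,\qquad |\xi_k|\le\varepsilon,\qquad 0\le k\le T+\ell-1,\tag{2}$$
where $\ell$ is a fixed embedding length. The functions $f$ and $s$ are known and $C^\infty$, while $\alpha$ and $x_0$ are unknown. We denote a trial parameter by $\alpha'$ and its error by $\delta=\alpha'-\alpha$.

We impose three conditions.

1. The orbit lies on a hyperbolic basic set $\Lambda$, for example a hyperbolic attractor, which is neither an equilibrium nor a single periodic orbit. The point $x_0$ is distributed according to an equilibrium measure $\mu$ of a Hölder potential, for example the natural measure of the attractor.

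2. The delay map $H_\alpha(x)=(s(x),s(\phi^1x),\dots,s(\phi^{\ell-1}x))$ satisfies
$$|u-x|\le C\,|H_\alpha(u)-H_\alpha(x)|\qquad(u\in U,\ x\in\Lambda),\tag{3}$$
where $U$ is a known compact neighbourhood of $\Lambda$. This is the usual embedding requirement [15].

3. There are $m$ periodic orbits in $\Lambda$ whose periods have linearly independent gradients with respect to $\alpha$.

The algorithm does not need to know these orbits. We show in Sec. III D that condition 3 is generic.

We use the following standard facts [16]. The splitting $E^s\oplus\mathbb Rf\oplus E^u$ on $\Lambda$ is Hölder continuous. Invariant sets of nearby flows that lie near $\Lambda$ are hyperbolic with uniform constants. By Livšic's theorem, a Hölder function with zero integral over every periodic orbit is the time derivative of a continuous function.

Let $Z(x)$ be the covector that vanishes on $E^s\oplus E^u$ and has $Z\cdot f=1$. It satisfies $Z(\phi^tx)D\phi^t(x)=Z(x)$.

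### B. The clock lag

For $\alpha'$ in a small closed ball $B$ about $\alpha$, there are functions $h_{\alpha'}:\Lambda\to\mathbb R^n$ and $a_{\alpha'}:\Lambda\to\mathbb R$ such that
$$h_{\alpha'}(\phi^tx_0)=\phi_{\alpha'}^{\,t+\Theta_t(\alpha')}\big(h_{\alpha'}(x_0)\big),\qquad \Theta_t(\alpha')=\int_0^t a_{\alpha'}(\phi^ux_0)\,du .\tag{4}$$
Here $h_\alpha$ is the identity and $a_\alpha=0$. Both functions depend smoothly on $\alpha'$ in a Hölder space $C^\gamma$. We call $\Theta_t$ the *clock lag*.

This is structural stability in the form of Ref. [11], and we recall the argument. Put $h=x+w(x)$, where $Z\cdot w=0$ and both $w$ and its derivative $\dot w$ along the flow lie in $C^\gamma$. Equation (4) is equivalent to
$$f(x,\alpha)+\dot w-(1+a)f(x+w,\alpha')=0.\tag{5}$$
The left side is a smooth map into $C^\gamma$. Its linearization $\dot w-Df\,w-af=F$ has the unique solution $a=-Z\cdot F$ and
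$$w(x)=\int_0^\infty\big[D\phi^t F^s(\phi^{-t}x)-D\phi^{-t}F^u(\phi^tx)\big]\,dt ,$$
where $F^s$ and $F^u$ are the stable and unstable components of $F$. The kernels decay exponentially, and their Hölder constants and those of $\phi^{\pm t}$ grow at most exponentially. By interpolation, the integral is a bounded operator on $C^\gamma$ for small $\gamma$. The implicit function theorem then solves Eq. (5).

Write $\nabla$ for the gradient in the parameters, and $\Pi_\Gamma$ for the period of a periodic orbit $\Gamma$. The construction gives
$$\nabla a_{\alpha'}\big|_{\alpha'=\alpha}=-Z\cdot\partial_\alpha f,\qquad \Pi_\Gamma(\alpha')-\Pi_\Gamma(\alpha)=\oint_\Gamma a_{\alpha'}\,dt.\tag{6}$$

### C. Reading the lag from a nearby orbit

We next show that the lag can be measured with an error that does not accumulate. Let $z(t)$ be an orbit of the trial system. Read it at times $t_k=k+\theta_k$, with $\theta_0=0$, and put $z_k=z(t_k)$ and $\tau_k=t_{k+1}-t_k$. Suppose that throughout $0\le k\le T$,
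$$|\delta|,\quad |z_k-x_k|,\quad|\tau_k-1|\ \le\ \beta,\tag{7}$$
where $\beta$ is below a small threshold independent of $T$. We claim that there is $c_*=O(\beta)$ such that
$$\theta_k=\Theta_k(\alpha')+O(\beta),\tag{8}$$
$$z\big(k+c_*+\Theta_k(\alpha')\big)=h_{\alpha'}(x_k)+O(\beta e_k).\tag{9}$$
Here $e_k=\kappa^k+\kappa^{T-k}$ with a fixed $\kappa<1$, and the constants do not depend on $T$.

To prove this, put $q_k=h_{\alpha'}(x_k)$, and let $Z'$ be the covector of the trial flow on $h_{\alpha'}(\Lambda)$. Slide $z_k$ along its orbit by a time $O(\beta)$ until it reaches the plane $q_k+\ker Z'(q_k)$. This gives numbers $c_k=\theta_k-\Theta_k+O(\beta)$ with
$$z(k+c_k+\Theta_k)=q_k+d_k,\qquad Z'(q_k)\cdot d_k=0,\qquad d_k=O(\beta).$$
The increments $\Delta_k=c_{k+1}-c_k$ are $O(\beta)$. Let $A_k$ be the linearized trial flow from $q_k$ to $q_{k+1}$. Then
$$d_{k+1}=A_kd_k+f(q_{k+1},\alpha')\Delta_k+O(|d_k|^2+\Delta_k^2).$$
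Applying $Z'(q_{k+1})$ gives $\Delta_k=O(|d_k|^2)$, and hence $d_{k+1}=A_kd_k+O(\beta|d_k|)$.

Sum the stable component forward from $0$ and the unstable component backward from $T$. For some $\lambda<1$,
$$|d_k|\le C\beta(\lambda^k+\lambda^{T-k})+C\beta\sum_j\lambda^{|k-j|}|d_j|.$$
Choose $\lambda<\kappa<1$, so that $\sum_j\lambda^{|k-j|}e_j\le Ce_k$. Then $D=\max_k|d_k|/e_k$ satisfies $D\le C\beta+C\beta D$, and so $d_k=O(\beta e_k)$. Set $c_*=c_{\lfloor T/2\rfloor}$. Summing the increments from the midpoint gives $c_k=c_*+O(\beta^2e_k)$. Since $c_0=O(\beta)$, Eqs. (8) and (9) follow.

The gradient of the lag can be measured in the same way. For a parameter direction $v$, let $(w_k,\sigma_k)$ be any solution of size $O(|v|)$ of
$$w_{k+1}=D_x\phi^{\tau_k}_{\alpha'}(z_k)\,w_k+f(z_{k+1},\alpha')\,\sigma_k+D_\alpha\phi^{\tau_k}_{\alpha'}(z_k)\,v.\tag{10}$$
Then
$$\sum_{j<k}\sigma_j=\nabla\Theta_k(\alpha')\cdot v+O(|v|).\tag{11}$$

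Indeed, let $q(t)=\phi^t_{\alpha'}(q_0)$. By Eqs. (8) and (9), replacing $z_k$ by $q(t_k-c_*)$ in Eq. (10) causes an error $O(\beta e_k|v|)$, which is summable. After this replacement, apply $Z'$ and sum. The terms containing $w$ telescope, and variation of constants gives
$$\sum_{j<k}\sigma_j=-\int_0^{k+\Theta_k}Z'(q(t))\cdot\partial_\alpha f(q(t),\alpha')\,v\,dt+O(|v|).$$
Differentiating Eq. (4) in $\alpha'$ gives a bounded solution of the corresponding equation along the points $q_k$, with $\sigma_k=\nabla(\Theta_{k+1}-\Theta_k)\cdot v$. The same calculation therefore expresses $\nabla\Theta_k\cdot v$ by the same integral, up to $O(|v|)$. This proves Eq. (11).

Sections II B and II C use only hyperbolicity. They remain valid when $\Lambda$ is a single hyperbolic periodic orbit.

### D. Growth of the lag

Separate the drift by writing
$$\Theta_k(\alpha')=\omega(\alpha')\,k+W_k(\alpha'),\qquad \omega(\alpha')=\int a_{\alpha'}\,d\mu .$$
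Put $g=\nabla\omega(\alpha)$ and $S_k=\nabla\Theta_k(\alpha)$. We measure parameter errors in the norm
$$\|v\|_T=T\,|g\cdot v|+\sqrt T\,|v|.\tag{12}$$

We may assume $g\ne0$. If $g=0$, use the enlarged family $(1+\alpha_0)f$, whose true value of $\alpha_0$ is zero. The new component of $\nabla a$ is the constant $-1$. By Livšic's theorem, a combination of components with zero periodic integrals has zero mean, so it cannot involve the new component. Hence condition 3 persists.

Let $\langle\cdot\rangle$ denote the average over $0\le k\le T$. For every $p>0$ there is a constant $K$ with the following property. For all large $T$ and all $x_0$ in a set $\Omega_T$ of measure at least $1-p$,
$$|\nabla W_k(\alpha')|+|\nabla^2W_k(\alpha')|\le K\sqrt T\qquad(\alpha'\in B,\ k\le T+\ell),\tag{13}$$
$$\big\langle(c+S_k\cdot v)^2\big\rangle^{1/2}\ge K^{-1}\big(|c|+\|v\|_T\big)\qquad(c\in\mathbb R,\ v\in\mathbb R^m).\tag{14}$$

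The proof uses three known properties of a Hölder function $u$ of zero mean under condition 1. None of them requires mixing.

- The process $T^{-1/2}\int_0^{Tt}u\circ\phi^{t'}dt'$ converges weakly to a Brownian motion, also for vector-valued $u$ [17].
- For scalar $u$, the limiting variance vanishes only if all periodic integrals of $u$ vanish [18].
- The $L^4(\mu)$ norm of $\max_{k\le T}|\int_0^ku\circ\phi^t dt|$ is at most $C_u\sqrt T$. This follows from the fourth-moment bound and Serfling's maximal inequality [19].

By the uniform boundedness principle, $C_u\le C\|u\|_{C^\gamma}$. Apply this to the parameter derivatives of $a_{\alpha'}-\omega(\alpha')$ up to order $m+3$. The Sobolev inequality on $B$ gives
$$\mathbb E\max_k\|W_k\|_{C^2(B)}\le C\sum_{|j|\le m+3}\int_B\mathbb E\max_k|\partial^jW_k|\,d\alpha'\le C\sqrt T .$$
Markov's inequality now yields Eq. (13).

For Eq. (14), write $v=v_1g/(|g|^2T)+v_\perp/\sqrt T$ with $v_\perp\perp g$. Then $\|v\|_T$ is comparable to $|v_1|+|v_\perp|$. At $k=\lfloor Tt\rfloor$, the form $c+S_k\cdot v$ converges weakly to $c+v_1t+v_\perp\cdot b(t)$, where $b$ is a Brownian motion on $g^\perp$.

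By Eq. (6) and condition 3, $b$ is nondegenerate. Every nonzero combination of its components thus has positive quadratic variation. The functions $1,t,b_1,\dots,b_{m-1}$ are therefore almost surely linearly independent on $[0,1]$. The smallest eigenvalue of the empirical Gram matrix converges in law to an almost surely positive variable, which proves Eq. (14).

*From now on we fix $p$ and take $x_0\in\Omega_T$. We assume $T\ge T_0$, $\varepsilon\le\varepsilon_0$ and $|\delta|\le r$, with $T_0$ large and $\varepsilon_0,r<1$ small. These thresholds and all constants may depend on the system, the sensor and $p$. They do not depend on $T$, $\varepsilon$, $x_0$ or the errors $\xi_k$.*

We also need Eq. (14) at the trial parameter. Let $\hat S_k=\nabla\Theta_k(\alpha')+O(1)$ be any approximation of the gradient, and let $g'=\nabla\omega(\alpha')$. For $P=(c,v)$ define
$$X_kP=c+\hat S_k\cdot v,\qquad \|P\|'=|c|+T|g'\cdot v|+\sqrt T|v|.$$
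The vector $\tilde v=v+((g'-g)\cdot v)\,g/|g|^2$ satisfies $g\cdot\tilde v=g'\cdot v$ and $|\tilde v-v|\le C|\delta||v|$. Equation (13) gives
$$X_kP=c+S_k\cdot\tilde v+O\big((|\delta|+T^{-1/2})\|P\|'\big).\tag{15}$$
For small $r$ and large $T_0$ it follows that
$$C^{-1}\|P\|'\le\langle(X_kP)^2\rangle^{1/2}\le\max_k|X_kP|\le C\|P\|'.\tag{16}$$

Finally, set $v_*=\delta+(\omega(\alpha')-g'\cdot\delta)\,g'/|g'|^2$. Then $g'\cdot v_*=\omega(\alpha')$, so $v_*$ reproduces the nonlinear drift exactly. Since $W_k(\alpha)=0$, Taylor's formula and Eq. (13) give
$$v_*=\delta+O(|\delta|^2),\qquad \Theta_k(\alpha')=\hat S_k\cdot v_*+O\big(|\delta|+|\delta|^2\sqrt T\big).\tag{17}$$
The remainder grows like $\sqrt T$ rather than $T$. This is why the initial guess need not improve as $T$ increases.

## III. PARAMETER ESTIMATION USING A FINITE NOISY TIME SERIES

### A. Limit on the accuracy

Say that $\alpha'$ *fits* the series if the trial system has an orbit $x'_k=\phi^k_{\alpha'}(x'_0)$ in $U$ with $|y_k-s(x'_k)|\le\varepsilon$ for every sample.

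**Result 1.** *Every $\alpha'$ within distance $r$ of $\alpha$ that fits the series satisfies $\|\alpha'-\alpha\|_T\le C\varepsilon$. Conversely, every $\alpha'$ with $\|\alpha'-\alpha\|_T\le\varepsilon/C$ fits the series $y_k=s(x_k)$.*

For the first statement, Eq. (3) gives $|x'_k-x_k|\le C(\varepsilon+|\delta|)$. Equation (8) with $\theta_k=0$ then gives $\Theta_k(\alpha')=O(\varepsilon+|\delta|)$. Taking $\hat S_k=\nabla\Theta_k(\alpha')$ in Eqs. (16) and (17), we find
$$T|\omega(\alpha')|+\sqrt T|v_*|\le C\big(\varepsilon+|\delta|+|\delta|^2\sqrt T\big).$$
Since $v_*=\delta+O(|\delta|^2)$, the last two terms can be absorbed on the left. Hence $|\delta|\le C\varepsilon/\sqrt T$ and $T|\omega(\alpha')|\le C\varepsilon$. The statement follows from $\omega(\alpha')=g\cdot\delta+O(|\delta|^2)$.

For the converse, start the trial orbit at $h_{\alpha'}(x_0)$. By Eq. (4), $x'_k=\phi_{\alpha'}^{-\Theta_k}(h_{\alpha'}(x_k))$. If $\|\delta\|_T\le1$, Eq. (13) gives
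$$\max_k|x'_k-x_k|\le C\big(T|g\cdot\delta|+T|\delta|^2+\sqrt T|\delta|\big)\le C\|\delta\|_T.\tag{18}$$
This completes the proof.

Thus, in every parameter direction, two systems separated by $\|\delta\|_T=\varepsilon/C$ can produce identical data. Any estimator errs by at least half this separation on one of them.

There is a corresponding limit for random errors. Let the $\xi_k/\varepsilon$ be independent, with density $\psi(u)=\cos^2(\pi u/2)$ on $[-1,1]$. Since $\sqrt\psi$ has a square-integrable derivative on $\mathbb R$, shifting one sample by $\Delta$ gives a squared Hellinger distance of at most $C\Delta^2/\varepsilon^2$. These squared distances are subadditive over independent samples. By Eq. (18), the laws of the two series are therefore within $C\sqrt T\|\delta\|_T/\varepsilon$ in total variation.

At $\|\delta\|_T=\varepsilon/(2C\sqrt T)$ this distance is at most $1/2$. Any estimator then errs by at least $\|\delta\|_T/2$, with probability at least $1/4$, on one of the two systems. Taking $\delta$ parallel to $g$, or perpendicular to it when $m\ge2$, in these two arguments shows that no entry of the table can be improved.

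### B. Algorithm for repetitive use

One pass through the series updates $\alpha'$ as follows.

1. **Reconstruct the state.** Let $\hat x_k$ minimize $|H_{\alpha'}(u)-(y_k,\dots,y_{k+\ell-1})|$ over $u\in U$. By Eq. (3), $|\hat x_k-x_k|\le C(\varepsilon+|\delta|)$. Any synchronization scheme with this accuracy can be used instead.

2. **Free the clock.** For $u=(z_0,\dots,z_T,\tau_0,\dots,\tau_{T-1})$, define $G_k(u)=z_{k+1}-\phi^{\tau_k}_{\alpha'}(z_k)$. Start from $u^0=(\hat x,1)$, put $L=DG(u^0)$ and $L^+=L^{\mathsf T}(LL^{\mathsf T})^{-1}$, and iterate $u\mapsto u-L^+G(u)$. The limit is an exact trial orbit $z(t)$ with measured lag $\theta_k=\sum_{j<k}(\tau_j-1)$. Define $\hat S_k\cdot v=\sum_{j<k}\sigma_j$ from the solution of Eq. (10) of least Euclidean norm.

3. **Fit the lag.** Find the $P=(c,v)$ that minimizes $\langle(\theta_k-X_kP)^2\rangle$.

4. **Fit the data (fine passes only).** Starting from this $P$, make $\lceil\log_2T\rceil$ Gauss–Newton steps for $\langle[y_k-s(z(k+X_kP))]^2\rangle$, keeping $z$ and $\hat S$ fixed.

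5. **Update.** Replace $\alpha'$ by $\alpha'-v$.

A pass without step 4 is called *coarse*. Step 2 draws on numerical shadowing [20], least squares shadowing [21] and shadowing-based data assimilation [22]. The new step is to use the accumulated lag as the error signal for all the parameters. Each iteration requires only short integrations and $O(T)$ linear algebra. In the analysis we take integrations as exact and step 2 as converged.

To describe the effect of the errors, put $\dot s_k=Ds(x_k)f(x_k,\alpha)$ and
$$\nu=\max_{|c|+\|v\|_T\le1}\big|\langle\xi_k\,\dot s_k\,(c+S_k\cdot v)\rangle\big|.\tag{19}$$

**Result 2.** *Start from any $\alpha'$ within distance $r$ of $\alpha$. Make $\lceil\log_2(\sqrt T/\varepsilon)\rceil$ coarse passes and then two fine passes. For every sequence of errors with $|\xi_k|\le\varepsilon$, the resulting estimate satisfies*
$$\|\hat\alpha-\alpha\|_T\le C\big(\nu+\varepsilon/\sqrt T\big)\le C'\varepsilon.\tag{20}$$
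*If, given $x_0$, the errors also have zero mean and are uncorrelated, then*
$$\big(\mathbb E\|\hat\alpha-\alpha\|_T^2\big)^{1/2}\le C\varepsilon/\sqrt T.\tag{21}$$
*If $\varepsilon=0$, the coarse passes converge geometrically to $\alpha$ on the fixed finite series.*

By Eq. (12), these are the rates in the table. In particular, the accuracy does not saturate under repeated use of an exact finite series. For inexact data the limit is a power of $T$, in contrast to the exponential estimate of Ref. [1].

### C. Convergence of the algorithm

#### 1. The orbit with a free clock

At the true orbit and parameter, $L$ is the operator
$$(w,\sigma)\mapsto w_{k+1}-D\phi^1(x_k)w_k-f(x_{k+1},\alpha)\sigma_k .$$
To construct a right inverse, let $\sigma_k$ absorb the component along the flow, sum the stable component forward, and sum the unstable component backward. This inverse is bounded in Euclidean norm uniformly in $T$.

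The operator in step 2 differs from this one by $O(\varepsilon+|\delta|)$. Hence $LL^{\mathsf T}$ is block tridiagonal, with spectrum in a fixed compact subinterval of $(0,\infty)$. The entries of the inverse of such a matrix decay exponentially away from the diagonal, uniformly in its size [23]. Therefore $L^+$ is uniformly bounded in the maximum norm.

Write $u=u^0+L^+\zeta$. The iteration becomes $\zeta\mapsto\zeta-G(u^0+L^+\zeta)$. Its derivative is $O(|\zeta|_\infty)$, and its value at zero is $O(\varepsilon+|\delta|)$. It is thus a contraction of a ball of radius $C(\varepsilon+|\delta|)$.

The limit solves $G=0$ and satisfies Eq. (7) with $\beta=C(\varepsilon+|\delta|)$. The same bound on the pseudoinverse holds at this limit, so the chosen solution of Eq. (10) is bounded. By Eq. (11),
$$\hat S_k=\nabla\Theta_k(\alpha')+O(1),\qquad \hat S_{k+1}-\hat S_k=O(1).\tag{22}$$
Equations (15)–(17) therefore apply.

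#### 2. Coarse passes

Let $P_*=(c_*,v_*)$. Equations (8) and (17) give $\theta_k=X_kP_*+O(\varepsilon+|\delta|+|\delta|^2\sqrt T)$. A least squares fit is an orthogonal projection. By Eq. (16), the output $P^0$ of step 3 thus satisfies
$$\|P^0-P_*\|'\le C\big(\varepsilon+|\delta|+|\delta|^2\sqrt T\big).\tag{23}$$
The new error is $\delta_{\rm new}=(\delta-v_*)+(v_*-v)$. Hence
$$|\delta_{\rm new}|\le C\Big(\frac{\varepsilon+|\delta|}{\sqrt T}+|\delta|^2\Big)\le\frac{|\delta|}{2}+\frac{C\varepsilon}{\sqrt T}.$$
The iterates stay within distance $r$ of $\alpha$, and they converge geometrically when $\varepsilon=0$. For $\varepsilon>0$, the stated number of passes gives $|\delta|\le C\varepsilon/\sqrt T$.

#### 3. Fine passes

Suppose $|\delta|\le C\varepsilon/\sqrt T$. Equations (9) and (17) give
$$z(k+X_kP_*)=x_k+O(M_k),\qquad M_k=\varepsilon(T^{-1/2}+e_k),$$
and $\langle M_k\rangle\le C\varepsilon/\sqrt T$. Let $P^i$ be the Gauss–Newton iterates, and put $E^i=P^i-P_*$ and $\rho_i=\|E^i\|'$. By Eq. (23), $\rho_0\le C\varepsilon$.

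Let $\dot s'_k$ be the derivative of $s(z(t))$ at $t=k+X_kP^i$. Taylor's formula and Eq. (16) give
$$\dot s'_k=\dot s_k+O(\rho_i+M_k),$$
$$y_k-s\big(z(k+X_kP^i)\big)=\xi_k-\dot s'_kX_kE^i+O(\rho_i^2+M_k).$$
Testing the normal equations of the next step against $E^{i+1}$, we obtain
$$\big\langle(\dot s'_kX_kE^{i+1})^2\big\rangle=\big\langle[\xi_k+O(\rho_i^2+M_k)]\,\dot s'_kX_kE^{i+1}\big\rangle.\tag{24}$$

We first bound the left side from below. Differentiating Eq. (3) along the flow shows that the sum of $\dot s_k^2$ over any $\ell$ consecutive indices is bounded away from zero. The same holds for $\dot s'_k$ when $\rho_i$ and $\varepsilon$ are small. By Eq. (22), $X_kE^{i+1}$ varies by only $O(\rho_{i+1}/\sqrt T)$ over such a block. Summing over blocks and using Eq. (16), we find that the left side of Eq. (24) is at least $\rho_{i+1}^2/C$.

On the right side, replace $\dot s'_k$ by $\dot s_k$ and use Eqs. (15) and (19). With $\bar\nu=\nu+\varepsilon/\sqrt T$, the right side is at most $C(\bar\nu+\varepsilon\rho_i+\rho_i^2)\rho_{i+1}$. Thus
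$$\rho_{i+1}\le C\bar\nu+C(\varepsilon+\rho_i)\rho_i .$$

By Eq. (13), the weights multiplying $\xi_k$ in Eq. (19) are bounded, so $\bar\nu\le C\varepsilon$. For small $\varepsilon_0$, induction gives $\rho_i=O(\varepsilon)$ and $\rho_{i+1}\le C\bar\nu+\rho_i/2$. At the end of step 4 we therefore have $\|P-P_*\|'\le C\bar\nu$. Using $|g'-g|\le C|\delta|$ and Eq. (17),
$$|\delta_{\rm new}|\le C\bar\nu/\sqrt T+C|\delta|^2,\qquad \|\delta_{\rm new}\|_T\le C\bar\nu+CT|\delta|^2.\tag{25}$$

In the first fine pass, $|\delta|^2\le C\varepsilon^2/T\le C\bar\nu/\sqrt T$. That pass therefore ends with $|\delta|\le C\bar\nu/\sqrt T$. In the second fine pass, $T|\delta|^2\le C\bar\nu^2$, and Eq. (25) gives Eq. (20).

Finally, $\nu$ is the norm of a linear form in $m+1$ variables. In the coordinates $(c,v_1,v_\perp)$, each coefficient is an average of the $\xi_k$ with bounded weights that depend only on the true orbit. For uncorrelated errors of zero mean, it follows that $\mathbb E\nu^2\le C\varepsilon^2/T$. This proves Eq. (21) and completes the proof of Result 2.

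### D. Examples

#### 1. Generic perturbations of a hyperbolic flow

Hyperbolic chaos occurs in autonomous mechanical and oscillator models [24]. Let $f_0$ satisfy conditions 1 and 2, and consider $f=f_0+\sum_{i=1}^m\alpha_iF_i$ at $\alpha=0$. Choose any $m$ distinct periodic orbits $\Gamma_j$. By Eq. (6), condition 3 holds if
$$\det\Big(\oint_{\Gamma_j}Z\cdot F_i\,dt\Big)\ne0 .$$
The functionals $F\mapsto\oint_{\Gamma_j}Z\cdot F\,dt$ are independent, as one sees by taking $F=\chi f_0$ with $\chi$ supported near one orbit. By uniform approximation they remain independent on polynomial fields of sufficiently high degree. The determinant is then a nonzero polynomial in the coefficients of the $F_i$. Results 1 and 2 thus hold for almost every such family, with any number of parameters.

#### 2. Systems with fixed periods

Suppose that condition 1 holds but that no period in $\Lambda$ changes with the parameters. This happens under periodic forcing of fixed frequency, as in the phase converter circuit of Ref. [1], because all periods are multiples of the forcing period.

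By Eq. (6) and Livšic's theorem, $\Theta_t$ is bounded. Apply the uniform boundedness principle on the closed subspace of $C^\gamma$ with zero periodic integrals. It gives $|\Theta_t|\le C\|a_{\alpha'}\|_{C^\gamma}\le C|\delta|$. The trial orbit through $h_{\alpha'}(x_0)$ therefore stays within $C|\delta|$ of the true orbit forever.

Every $\alpha'$ with $|\delta|\le\varepsilon/C$ then fits the exact series, however long it is. Condition 3 thus cannot simply be dropped.

#### 3. The Lorenz system and other attractors

Convergence under arbitrary errors does not require uniform hyperbolicity. Let the true orbit be any orbit in $U$ that accumulates on $m$ hyperbolic periodic orbits $\Gamma_j$ with independent period gradients. Assume Eq. (3) only for $x$ on these orbits.

Let $N_T$ be the largest $N$ such that, for each $j$, some $N+1$ consecutive points among $x_0,\dots,x_T$ stay within $\varepsilon$ of a solution on $\Gamma_j$. For fixed $\varepsilon>0$, continuity of the flow gives $N_T\to\infty$.

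If $\alpha'$ fits the series, its orbit stays within $C(\varepsilon+|\delta|)$ of the same periodic solution on this stretch. For small $\varepsilon$ and $|\delta|$, apply Eq. (8) with $\Lambda=\Gamma_j$ and $\theta_k=0$. Together with Eq. (6), it gives
$$N_T\,|\Pi_{\Gamma_j}(\alpha')-\Pi_{\Gamma_j}(\alpha)|\le C(\varepsilon+|\delta|).$$
The periods are local coordinates in parameter space. Hence, for large $T$, all fitting parameters in a fixed neighbourhood of $\alpha$ satisfy
$$|\alpha'-\alpha|\le C\varepsilon/N_T\longrightarrow0.\tag{26}$$

Typical orbits on the classical Lorenz attractor are dense in it, and its periodic orbits are hyperbolic [25]. Equation (26) therefore applies to its three parameters, provided Eq. (3) and the independence of the period gradients hold for some three periodic orbits. We have not checked these two properties, and we do not claim the rates of Result 2 for this attractor.

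## IV. FORM OF A MODEL PERTURBATION

Reference [1] accepts a trial form of an external perturbation when it produces exact synchronization. With measurement errors, even the correct form does not synchronize exactly. Result 2 provides a replacement for this test.

Let $\alpha$ contain the amplitudes and shape parameters of all candidate terms, including the true perturbation. Suppose that this enlarged family satisfies conditions 1–3. A trial form corresponds to a subset $\mathcal M$ of parameter space, for instance the set on which certain amplitudes vanish. Let $A$ be the distance from $\alpha$ to $\mathcal M$.

Compute $\hat\alpha$, and reject the form if
$$\operatorname{dist}(\hat\alpha,\mathcal M)>C'\varepsilon/\sqrt T,$$
with $C'$ as in Eq. (20). For $x_0\in\Omega_T$ and any admissible errors, a correct form is never rejected. A form with $A>0$ is rejected once $T\ge T_0$ and
$$T>(2C'\varepsilon/A)^2 .$$
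This holds however small $A$ is compared with $\varepsilon$.

The order of this time is sharp. If $\mathcal M$ contains a point $\alpha+\delta$ with $|\delta|=A$ and $g\cdot\delta=0$, Result 1 shows that it fits the exact series for $T_0\le T\le(\varepsilon/CA)^2$.

## V. SUMMARY AND CONCLUSIONS

We have determined, up to constants, how accurately a finite scalar series with small bounded errors fixes the parameters of a hyperbolic flow satisfying conditions 1–3. Under arbitrary errors the accuracy is $\varepsilon T^{-1/2}$, and $\varepsilon T^{-1}$ for the combination that sets the mean clock rate. Uncorrelated errors gain a further factor $T^{-1/2}$.

One algorithm attains all these rates in $O(\log(T/\varepsilon))$ passes, from a neighbourhood whose size does not depend on $T$. It is exact in the limit of many passes on error-free data. It also gives a test that rejects a model with defect $A$ from a series of length of order $(\varepsilon/A)^2$.

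The results are local in parameter space, assume deterministic dynamics, and do not cover unbounded noise. For attractors that are not uniformly hyperbolic we have proved only the convergence in Eq. (26). Whether the sharp rates extend to them is left open.
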